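# A short proof that all patterns in a model of early carcinogenesis are unstable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marciniak-Czochra, Karch and Suzuki showed that all stationary patterns of a reaction–diffusion–ODE model of early carcinogenesis are unstable. We give short, independent proofs of the spectral and nonlinear parts of their result. Eliminating the *diffusing* unknown reduces the spectral theorem to basic facts about a positive compact operator. Nonlinear instability follows by comparing the ODEs at two neighbouring points, without linearization. Both proofs treat constant, continuous and discontinuous patterns at once. The second shows that uniformly small perturbations reach a fixed size in $L^2$ in logarithmic time.

## 1. The theorem

Let $a,d_c,d_b,d_g,d,\gamma,\kappa_0$ be positive constants and put $b=d_b+d$. The model studied in [1] is

$$
\begin{aligned}
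u_t&=\Big(\frac{av}{u+v}-d_c\Big)u,\\
v_t&=u^2w-bv,\\
w_t&=\gamma^{-1}w_{xx}-d_gw-u^2w+dv+\kappa_0,
\end{aligned}
\tag{1}
$$

for $0<x<1$, with $w_x=0$ at $x=0,1$. The quotient $uv/(u+v)$ is taken to be $0$ at $u=v=0$.

A **pattern** is a nonnegative weak stationary solution $(U,V,W)\in L^\infty\times L^\infty\times C^1[0,1]$ for which $P=\{U>0\}$ has positive measure. This excludes only the stable trivial state $(0,0,\kappa_0/d_g)$.

After a change on a null set, the first two stationary equations give $a>d_c$, $U=V=0$ off $P$, and

$$
V=kU,\qquad UW=K\quad\text{on }P,\qquad\text{where } k=\frac{d_c}{a-d_c},\quad K=bk. \tag{2}
$$

In particular, $U$ and $V$ are bounded away from zero on $P$. The maximum principle in the third equation gives $W\ge\kappa_0/(d_g+\|U\|_\infty^2)>0$.

Extend functions in $L^2(P)$ by zero, and let $\mathcal H=L^2(P)\times L^2(P)\times L^2(0,1)$. Put $p=d_c(a-d_c)/a$ and $q=(a-d_c)^2/a$, so that $Kq=pb$. The linearization of (1) at the pattern is the operator on $\mathcal H$ given by

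$$
\mathcal L\begin{pmatrix}\varphi\\ \psi\\ \eta\end{pmatrix}
=\begin{pmatrix}
-p\varphi+q\psi\\
2K\varphi-b\psi+U^2\eta\\
-2K\varphi+d\psi-U^2\eta-d_g\eta+\gamma^{-1}\eta''
\end{pmatrix}.
$$

Its domain is defined by $\eta\in W^{2,2}(0,1)$ and $\eta'(0)=\eta'(1)=0$. The block

$$
\mathcal A_{12}=\begin{pmatrix}-p&q\\2K&-b\end{pmatrix}
$$

has determinant $-pb<0$, so it has exactly one positive eigenvalue $\lambda_0$.

**Theorem A.** *For every pattern:*

1. *$\lambda_0$ belongs to the continuous spectrum of $\mathcal L$. That is, $\lambda_0-\mathcal L$ is injective, has dense range, and is not surjective.*
2. *$\mathcal L$ has a strictly increasing sequence of positive eigenvalues converging to $\lambda_0$.*

**Theorem B.** *For every pattern there are $\delta,C_0>0$ with the following property. Let $0<\varepsilon\le1/2$, and let the integer $n$ be sufficiently large, depending on $\varepsilon$. Then the solution of (1) with initial data*

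$$
u_0=Ue^{2\varepsilon\cos n\pi x},\qquad v_0=Ve^{3\varepsilon\cos n\pi x},\qquad w_0=W \tag{3}
$$

*satisfies $\|(u,v,w)(t)-(U,V,W)\|_{\mathcal H}>\delta$ at some time $t\le C_0\log(1/\varepsilon)$.*

The perturbation in (3) is $O(\varepsilon)$ uniformly, vanishes off $P$, and leaves $W$ unchanged. It is continuous when the pattern is. Thus every pattern is Lyapunov unstable in $\mathcal H$, in $(L^\infty)^3$ and in $L^\infty\times L^\infty\times W^{1,2}$. Continuous patterns are also unstable in $C[0,1]^3$.

## 2. Previous work and what is new

**The original proof.** The main theorem of [1] is Theorem 2.10, in the numbering of the arXiv version. It is Theorem A for positive continuous patterns, with one constant state excluded. Corollaries 2.12 and 2.13 of [1] assert Lyapunov instability of continuous patterns and, in $\mathcal H$, of piecewise continuous ones. Theorems A and B contain all three statements. The existence and classification of patterns are separate results of [1], which we neither use nor reprove.

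The proof in [1] eliminates the two non-diffusing unknowns. This leaves a Sturm–Liouville equation whose potential has a pole at $\lambda_0$. The sign of the pole is found from the explicit formula for $\lambda_0$ and a calculus inequality. An auxiliary weighted eigenvalue problem is then analysed by continuity and comparison as its weight blows up. The continuous spectrum is handled by a separate argument, and the adaptation to discontinuous patterns is sketched. Nonlinear instability is deduced from Henry's theorem [2, Theorem 5.1.3].

**Later results.** Instability in the supremum norm is now known for much more general systems:

- Marciniak-Czochra, Karch and Suzuki [3] treat one ODE coupled to one reaction–diffusion equation, using a spectral gap.
- Cygan, Marciniak-Czochra, Karch and Suzuki [4, Theorem 2.7] treat regular patterns of systems with several ODEs.
- Kowall, Marciniak-Czochra and Münnich [5] treat bounded, possibly discontinuous patterns.

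These proofs combine a description of the spectrum with semigroup theory and a principle of linearized instability. Their instability theorems give neither the eigenvalue sequence nor escape in $L^2$. I know of no earlier proof of the full spectral statement other than the one in [1].

**What is new.**

- *Both spectral assertions follow from one reduction.* It has no singularity at $\lambda_0$ and needs no formula for $\lambda_0$, sign estimate, or Sturm–Liouville comparison. It allows any measurable $P$. It also gives density of the range, which is not checked in [1, Lemma 6.1].
- *Nonlinear instability is proved without an abstract instability theorem.* The proof uses a cosine series, a differential inequality and Fubini's theorem.
- *The nonlinear conclusion is stronger.* The data are close in $L^\infty$, and the solution escapes in $L^2$. Henry's theorem does not directly give instability in $\mathcal H$, because $u^2w$ need not be in $L^2$ when $u\in L^2$. This kind of difficulty is discussed in [5, Section 1].

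**Borrowed ideas.** The reduction in Section 3 is a Schur complement, symmetrized as in the classical Birman–Schwinger principle. The lemma in Section 4 is a quantitative form of the Kamke–Müller comparison argument for cooperative ODEs. Competition between points that share a growth factor was studied in [6], for a reduced model in which that factor is constant in space.

## 3. Proof of Theorem A

We use the spectral theorem and the min–max principle for compact operators [7, Chapter 28], in the following form.

> Let $B$ be a compact self-adjoint operator on an infinite-dimensional Hilbert space, with $\langle B\xi,\xi\rangle>0$ for $\xi\ne0$. Its eigenvalues form a sequence $\beta_1(B)\ge\beta_2(B)\ge\dots>0$ tending to $0$. For two such operators, $|\beta_n(B)-\beta_n(B')|\le\|B-B'\|$.

For $\lambda\ge0$, let $R_\lambda=(\lambda+d_g-\gamma^{-1}\partial_x^2)^{-1}$ with Neumann conditions. It multiplies $\cos j\pi x$ by $(\lambda+d_g+j^2\pi^2/\gamma)^{-1}$. Hence it is compact, self-adjoint, strictly positive, and norm-continuous in $\lambda$. Since $U>0$ on $P$, the same is true of

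$$
B_\lambda=(\lambda+d_b)\,UR_\lambda U\qquad\text{on }L^2(P).
$$

Also put

$$
s(\lambda)=\frac{2pb}{\lambda+p}-\lambda-b=-\frac{\det(\lambda-\mathcal A_{12})}{\lambda+p}.
$$

This function is strictly decreasing, and $s(\lambda_0)=0$.

**The reduction.** Consider the system $(\lambda-\mathcal L)(\varphi,\psi,\eta)=(f,g,h)$. Its first row, and the sum of its last two rows, say that

$$
\varphi=\frac{f+q\psi}{\lambda+p},\qquad \eta=R_\lambda\big(g+h-(\lambda+d_b)\psi\big). \tag{4}
$$

Substitute these in the second row, write $\psi=U\xi$, and divide by $U$. The result is

$$
\big(B_\lambda-s(\lambda)\big)\xi=\tilde g,\qquad
\tilde g:=\frac1U\Big(g+\frac{2Kf}{\lambda+p}\Big)+UR_\lambda(g+h)\quad\text{on }P. \tag{5}
$$

The system is equivalent to (4)–(5). In particular, $\lambda-\mathcal L$ and $B_\lambda-s(\lambda)$ have isomorphic kernels. The map $(f,g,h)\mapsto(f,\tilde g,g+h)$ is a bounded, boundedly invertible operator on $\mathcal H$. It carries the range of $\lambda-\mathcal L$ onto

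$$
L^2(P)\times\operatorname{Ran}\big(B_\lambda-s(\lambda)\big)\times L^2(0,1).
$$

**Part 1.** At $\lambda=\lambda_0$, the operator in (5) is $B_{\lambda_0}$. It is injective and self-adjoint, so its range is dense. It is compact and $L^2(P)$ is infinite-dimensional, so it is not surjective. By the reduction, $\lambda_0-\mathcal L$ is also injective, with dense range, and not surjective.

**Part 2.** Given any $\mu\in(0,\lambda_0)$, choose $n$ so large that $\beta_n(B_\mu)<s(\mu)$. At the other endpoint, $\beta_n(B_{\lambda_0})>0=s(\lambda_0)$. By the intermediate value theorem, $\beta_n(B_\lambda)=s(\lambda)$ for some $\lambda\in(\mu,\lambda_0)$. This $\lambda$ is an eigenvalue of $\mathcal L$. As $\mu$ is arbitrary, eigenvalues accumulate at $\lambda_0$ from below. ∎

## 4. Proof of Theorem B

Diffusion forces neighbouring points to receive almost the same input $w$, while the ODEs amplify the difference between their states. Two such points therefore cannot both stay near the pattern.

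### Logarithmic variables

The reaction terms in (1) are locally Lipschitz on the nonnegative octant, and each is nonnegative when its own variable vanishes. The usual contraction argument gives a unique nonnegative mild solution with data (3), continuous in time with values in $L^\infty\times L^\infty\times C[0,1]$. It is global, because $u\le e^{at}\|u_0\|_\infty$ and the equations for $(v,w)$ are linear once $u$ is given. By the two ODEs, $u$ and $v$ remain positive on $P$ and zero off $P$.

Put

$$
y=\log(u/U),\quad z=\log(v/V)\quad\text{on }P,\qquad \omega=\log(w/W)\quad\text{where }w>0.
$$

By (2), the first two equations of (1) become

$$
y_t=G(z-y),\qquad z_t=H(2y-z+\omega), \tag{6}
$$

where

$$
G(r)=\frac{ake^r}{1+ke^r}-d_c,\qquad H(r)=b(e^r-1).
$$

These functions do not depend on $x$ and have positive derivatives. Fix $c>0$ such that $G',H'\ge6c$ on $[-4,4]$.

**Lemma.** *Let $0<\theta<1$. For $i=1,2$, let $(y_i,z_i)$ solve (6) on $[0,T]$ with continuous inputs $\omega_i$ satisfying $|\omega_i|\le1$ and $|\omega_1-\omega_2|\le\theta$. Put*

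$$
m=\min\Big\{\frac{y_1-y_2}{2},\ \frac{z_1-z_2}{3}\Big\},
$$

*and suppose that $m(0)\ge2\theta$. Then the set $S$ of times at which $y_1,z_1,y_2,z_2$ all lie in $[-1,1]$ has measure at most $c^{-1}\log(1/\theta)$.*

*Proof.* The function $m$ is Lipschitz. At almost every time, $m'$ is the derivative of an entry that attains the minimum.

- If it is the first entry, then $2m'=G(z_1-y_1)-G(z_2-y_2)$. The first argument exceeds the second by at least $3m-2m=m$.
- If it is the second entry, then $3m'=H(2y_1-z_1+\omega_1)-H(2y_2-z_2+\omega_2)$. The first argument exceeds the second by at least $4m-3m-\theta=m-\theta$.

So $m$ is nondecreasing as long as $m\ge\theta$. Since $m(0)\ge2\theta$, it is nondecreasing on all of $[0,T]$, and in both cases the arguments differ by at least $m/2$.

On $S$ all the arguments lie in $[-4,4]$, so $m'\ge cm$ almost everywhere on $S$. If $S$ is nonempty, let $t_*=\max S$. Then $m(t_*)\le1$, and

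$$
c|S|\le\log\frac{m(t_*)}{m(0)}\le\log\frac1\theta. \qquad ∎
$$

### The escape time

Suppose that the solution with data (3) satisfies

$$
\|(u,v,w)(t)-(U,V,W)\|_{\mathcal H}\le\delta\qquad\text{for }0\le t\le T. \tag{7}
$$

We shall bound $T$. The small number $\delta\le1$ and the constants $C$ below depend only on the parameters and the pattern. They do not depend on $\varepsilon$, $n$ or $T$.

**Step 1: neighbouring points receive almost the same input.** The function $\eta=w-W$ satisfies Neumann conditions and

$$
\eta_t=\gamma^{-1}\eta_{xx}-d_g\eta+F,\qquad \eta(0)=0,\qquad F=d(v-V)-u^2w+U^2W.
$$

As long as $\|\eta\|_\infty\le\frac12\min W$, assumption (7) gives $\|F\|_1\le C$, with $C$ independent of $\delta\le1$. The coefficients $\eta_j=\int_0^1\eta\cos j\pi x\,dx$ then satisfy

$$
\eta_j'=-(d_g+j^2\pi^2/\gamma)\eta_j+F_j,\qquad \eta_j(0)=0,\qquad |F_j|\le C.
$$

Together with (7), this gives

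$$
|\eta_j|\le\min\Big\{\delta,\ \frac{C}{1+j^2}\Big\},\qquad j\ge0. \tag{8}
$$

The sum of the right-hand sides tends to $0$ with $\delta$. So for small $\delta$ we obtain $\|\eta\|_\infty\le2\sum_j|\eta_j|\le\frac14\min W$. By continuity in time, these bounds hold on all of $[0,T]$.

It follows that $|\omega|\le1$. Parseval's identity and (8) give $\|\eta_x\|_2\le C$, hence $\|\omega_x\|_2\le C$. By the Cauchy–Schwarz inequality,

$$
|\omega(x,t)-\omega(x',t)|\le C|x-x'|^{1/2}\qquad\text{for }0\le t\le T. \tag{9}
$$

**Step 2: pairs of points separate.** Put $\ell=|P|$, $\theta=\varepsilon\ell/4$, and

$$
E=\{x\in P:\ x+1/n\in P,\ \ |\cos n\pi x|\ge\ell/4\}.
$$

Continuity of translation in $L^1$ gives $|P\cap(P-1/n)|\to\ell$. The condition on the cosine removes a set of measure at most $\frac2\pi\arcsin(\ell/4)\le\ell/4$. Thus, for all large $n$, we have $|E|\ge\ell/2$ and $Cn^{-1/2}\le\theta$, where $C$ is the constant in (9).

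Call a point of $P$ *good at time $t$* if $|y|\le1$ and $|z|\le1$ there. For $x\in E$, the cosine takes opposite values at $x$ and $x+1/n$. Label these two points $1$ and $2$ so that it is positive at the first. Then (3) and (9) give

$$
m(0)=2\varepsilon|\cos n\pi x|\ge2\theta,\qquad |\omega_1-\omega_2|\le\theta.
$$

By the Lemma, the two points are simultaneously good for a total time of at most $c^{-1}\log(1/\theta)$.

**Step 3: count the pairs.** At a point of $P$ that is not good, $|u-U|\ge U/2$ or $|v-V|\ge V/2$. Recall that $U$ and $V$ are bounded away from zero on $P$. By (7) and Chebyshev's inequality, at each time these points form a set of measure at most $C\delta^2$. Take $\delta$ so small that this is at most $\ell/8$.

At each $t\in[0,T]$, the set of $x\in E$ for which both $x$ and $x+1/n$ are good then has measure at least $\ell/2-2\cdot\ell/8=\ell/4$. Fubini's theorem and Step 2 give

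$$
\frac{\ell}{4}\,T\le\frac1c\log\frac{4}{\varepsilon\ell}.
$$

Since $\varepsilon\le1/2$, this inequality fails for $T=C_0\log(1/\varepsilon)$ when $C_0$ is large enough. Hence (7) cannot hold for this $T$, which proves Theorem B. ∎
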